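\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\alg}{{\normalfont\textsc{Alg}}}
\newcommand{\opt}{{\normalfont\textsc{Opt}}}

\title{Consistent and Robust Time Sharing for Flow Time Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In flow time scheduling, jobs arrive online at a single machine, and the task is to minimize the total time that they spend in the system. We study this problem when processing requirements are unknown and every job comes with an untrusted prediction. Two guarantees are known, for two different algorithms. Following the predictions gives a competitive ratio of $\bigO(\eta^2)$ if they are correct up to a factor~$\eta$. Ignoring them gives a randomized ratio of $\bigO(\log n)$ for $n$ jobs. We present one randomized algorithm with ratio $\bigO(\min\{\eta^2,\log n\})$, which is best possible for every combination of $\eta$ and~$n$. It knows neither parameter and needs no speed augmentation. The algorithm resembles Preferential Time Sharing, a technique developed for sums of completion times. It shares the machine separately on every scale of job sizes, and it uses the share of the jobs that are predicted to be long to test the predictions.
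\end{abstract}

\section{Introduction}

The flow time of a job is the time between its release and its completion. Minimizing the total flow time on a single machine with preemption, $1|r_j,pmtn|\sum F_j$, is among the oldest problems in online scheduling. If processing requirements are known on arrival, then Shortest Remaining Processing Time is optimal~\cite{Sch68}.

A \emph{non-clairvoyant} algorithm learns the processing requirement of a job only by completing it. For $n$ jobs, the competitive ratio of such an algorithm is $\Omega(n^{1/3})$ if it is deterministic and $\Omega(\log n)$ if it is randomized~\cite{MPT94}. Kalyanasundaram and Pruhs~\cite{KP03} introduced the Randomized Multilevel Feedback algorithm (RMLF) and proved a ratio of $\bigO(\log n\log\log n)$. Becchetti and Leonardi~\cite{BL04} obtained the tight bound $\bigO(\log n)$.

A \emph{learning-augmented} algorithm receives with every job a prediction of its processing requirement. Let $\eta\ge1$ be the largest factor by which a prediction is wrong. One asks for three properties: a small ratio for $\eta=1$ (\emph{consistency}), a ratio that grows slowly with~$\eta$ (\emph{smoothness}), and a ratio close to the best non-clairvoyant one for all predictions (\emph{robustness}).

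For flow time, the first two properties are well understood. Azar, Leonardi and Touitou~\cite{ALT21,ALT22} measure errors by the \emph{distortion} $\mu\le\eta^2$, which is the product of the largest overestimation and underestimation factors. They give an $\bigO(\mu\log\mu)$-competitive algorithm that does not know~$\mu$, and a lower bound of $\Omega(\mu)$. Gupta, Kumar, Panigrahi and Wang~\cite{GKPW26} achieve $\bigO(\mu)$, and hence $\bigO(\eta^2)$. Gupta et al.~\cite{GKLSY26} extend this to predictions that arrive while a job is running. Zhao et al.~\cite{Z22} combine consistency with a robustness that is linear in the ratio of the largest to the smallest job. All these algorithms are deterministic, so bad predictions can force their ratio up to $\Omega(n^{1/3})$. This leaves the question whether one can profit from good predictions and still keep the guarantee of RMLF. We are not aware of any earlier algorithm with constant consistency and polylogarithmic robustness.

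For sums of completion times, the corresponding question has a simple answer. Kumar, Purohit and Svitkina~\cite{KPS18} reserve a $\lambda$-fraction of the machine for a non-clairvoyant algorithm and use the rest for the job that the prediction prefers. Lindermayr and Megow~\cite{LM22} turn this into a general framework, \emph{Preferential Time Sharing}, that handles release dates, weights and unrelated machines. Its analysis rests on the fact that slowing a schedule down by a constant factor costs only that factor. This fails for flow time. If one unit job arrives per time unit, a slowed-down schedule falls further and further behind.

\paragraph{Our contribution}
For flow time, we determine the optimal competitive ratio as a function of $\eta$ and~$n$. We give a randomized algorithm with a competitive ratio of
\[
  \bigO\bigl(\min\{\eta^2,\ \log n\}\bigr).
\]
In particular, it is $\bigO(1)$-consistent and $\bigO(\log n)$-robust, so up to constant factors there is no tradeoff between the three properties. The algorithm knows neither $\eta$ nor~$n$. Our result (Theorem~\ref{thm:main}) is stronger in two respects. It bounds the expected number of unfinished jobs at every point in time. Moreover, an arbitrarily wrong prediction for the $j$-th job raises the ratio only to $\bigO(\log j)$, however many jobs follow.

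As in~\cite{KPS18,LM22}, jobs not preferred by the prediction receive a share~$\lambda$, but we apply it per job and on every level of a multilevel feedback queue. On level~$i$, a job that is predicted to have size at most $2^i$ gets a \emph{long} turn. Other jobs get a \emph{short} turn, which for the $j$-th job is smaller by a factor of $\lambda\approx1/\log j$. If the predictions are good, short turns never use up more than half of a job. If they are bad, short turns act as tests: as long as none of them completes a job, a constant fraction of the tested jobs is likely to have substantial work left. Once a test fails, the level temporarily gives long turns to all jobs, which amounts to running RMLF. We choose $\lambda$ so that a short turn certifies the same amount of remaining work as a turn of RMLF leaves behind. For this reason, the logarithmic losses of testing and of RMLF do not multiply.

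Two further ingredients come from earlier work. The exponentially distributed offsets in our long turns are those of RMLF~\cite{KP03,BL04}. Occasionally letting one job wait, in order to limit the number of almost finished jobs, goes back to Becchetti et al.~\cite{BLMP04}. Our rule for this is a variant of ZigZag~\cite{ALT22} and Balance~\cite{GKPW26}; the latter was combined with a multilevel feedback queue in~\cite{GKLSY26}. Any such rule makes low levels depend on the random choices of high levels. We handle this by showing that the schedule stays close to one without the dependence, which we then analyze by resampling.

\paragraph{Further related work}
With speed $1+\varepsilon$, non-clairvoyant algorithms can be $\bigO(1/\varepsilon)$-competitive~\cite{KP00}. Other models of partial information reveal a job's size, or parts of it, during its execution~\cite{GKLSY25,LSSS26}. Predictions for flow time on parallel machines are studied in~\cite{APT22}. For the total completion time, recent work investigates the precise tradeoff between consistency and robustness~\cite{BP26,LCL26}.

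\paragraph{Paper organization}
Section~\ref{sec:model} contains the definitions and the lower bound. In Section~\ref{sec:framework} we develop a deterministic framework for scheduling turns of arbitrary lengths. In Section~\ref{sec:algorithm} we choose these lengths by time sharing and prove the main result.

\section{Problem and prediction model}\label{sec:model}

\subsection{Problem definition}

There are $n\ge2$ jobs, indexed in the order of their release dates $r_j\ge0$. We call a job \emph{older} than another one if its index is smaller, and \emph{newer} if it is larger. Job $j$ has an unknown processing requirement $p_j\ge1$. The lower bound only fixes the unit of time; our guarantees do not depend on the magnitude of the~$p_j$. Jobs are processed preemptively on one machine of unit speed. A job is \emph{alive} from $r_j$ until its completion time~$C_j$.

Let $J(t)$ and $J^*(t)$ be the sets of jobs alive at time $t$ in the algorithm's schedule and in a fixed optimal schedule. The objective is
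\[
  \sum_j (C_j-r_j)=\int_0^\infty |J(t)|\,dt .
\]
A randomized algorithm is $\rho$-competitive if $\E[\alg]\le\rho\cdot\opt$ for every instance that is fixed in advance. Logarithms have base~$2$.

\subsection{Prediction error}

At time $r_j$ the algorithm receives a prediction $y_j>0$ of~$p_j$.

\begin{definition}
The error of job $j$ is $\eta_j=\max\{p_j/y_j,\ y_j/p_j\}$. The prediction error is $\eta=\max_j\eta_j$.
\end{definition}

The known lower bound constructions~\cite{MPT94,ALT22} control $\eta$ and $n$ at the same time. We include a proof to make this explicit.

\begin{proposition}\label{prop:lower}
On instances with at most $n$ jobs and error at most $\eta$, every randomized algorithm has a competitive ratio of $\Omega(\min\{\eta^2,\log n\})$.
\end{proposition}

\begin{proof}
Let $k=\lfloor\min\{\eta^2,(\log n-1)/8\}\rfloor$. We may assume $k\ge2$. Put $V=4^k$ and $N=V^2$. At time $0$ release $N$ jobs with independent sizes in $\{1,\dots,k\}$, where $\Pr[p_j>x]=2^{-x}$ for $x=0,\dots,k-1$. Then $\E[p_j]\le2$ and $\E[p_j^2]\le6$. Let $P$ be their total size and $t_0=\E[P]-V$. Release a unit job at each of the times $t_0,t_0+1,\dots,t_0+N^2-1$. All predictions equal~$\sqrt k$. There are at most $2\cdot256^k\le n$ jobs, and the error is at most $\sqrt k\le\eta$.

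At any time in $[t_0,t_0+N^2)$ the remaining volume is at least $P-t_0$, which has mean~$V$. Given all that the algorithm has seen, every alive job has an expected remaining size of at most~$2$. Hence $\E[\alg]\ge N^2V/2$.

Now consider the schedule that runs the shortest jobs first until $t_0$, then the unit jobs, and then the $H$ initial jobs that are left. Its expected cost is at most $N^2(5+\E[H])$. Let $P'$ be the total size of the initial jobs that are smaller than~$k$. Then $H\le(P-t_0)^+/k+(P'-t_0)^++2$. We have $\E[(P-t_0)^+]\le V+\sqrt{6N}\le4V$. Since $t_0-\E[P']=2k8^k-4^k\ge8^k$, we also have $\E[(P'-t_0)^+]\le\operatorname{Var}(P')/8^k\le6\cdot2^k$. Thus $\E[\opt]=\bigO(N^2V/k)$.
\end{proof}

\section{Scheduling in turns}\label{sec:framework}

In our framework every job passes through \emph{levels} $0,1,2,\dots$, starting on level $0$ at its release date. On each level it takes one \emph{turn}, that is, it receives a positive amount of processing, possibly with interruptions. At the end of the turn it either completes, or it \emph{survives} and moves to the next level. In this section every job has finitely many turns, and their lengths are arbitrary subject to the following condition for some $\alpha\ge1$.

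\begin{definition}
The turns are \emph{$\alpha$-bounded} if, for every job and every $i$, the job's turns on levels $0,\dots,i$ have a total length of at most $2\alpha2^i$.
\end{definition}

\subsection{The balanced schedule}

An alive job is \emph{partial} if its current turn has been started, and \emph{fresh} otherwise. Whenever jobs are released or a turn ends, we first record all events of this moment. If there is an alive job, we then choose as follows.
\begin{enumerate}[(R1)]
\item If the newest alive job is fresh, and the second- and third-newest alive jobs exist and are partial, process the second-newest job.
\item Otherwise, process the oldest job on the lowest non-empty level.
\end{enumerate}
We call the result the \emph{balanced schedule}. The \emph{plain schedule} executes the same turns but always uses (R2). It appears only in the analysis.

\begin{lemma}\label{lem:structure}
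The balanced schedule has the following properties at all times. Property (a) also holds for the plain schedule.
\begin{enumerate}[(a)]
\item The levels of the alive jobs are non-increasing in the index, and a partial job is the oldest job on its level. Thus the turns on a level are executed one after another in the order of the indices.
\item While a job is partial, no older job and no other job on its level is processed. If some alive job is on a lower level than the processed job, then it is the newest alive job and (R1) was applied.
\item If three consecutive alive jobs are partial, then there is a next alive job, and it is fresh and on the same level as the third one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) New jobs enter on level~$0$. A job becomes partial only through (R2), as the oldest job on its level. When it moves up, all older alive jobs are on its new level or higher. So both invariants are maintained.

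(b) Under (R2), all jobs newer than the chosen one are on its level, and so they are fresh. Under (R1), there is one newer job and it is fresh. Hence the processed job is always the newest partial job. Both claims now follow from~(a).

(c) Let $k''<k'<k$ be the three jobs. By (b), the alive jobs older than $k$ have not changed since $k$ started its turn. If $k$ had been the newest alive job at that moment, (R1) would have chosen~$k'$. So there was a newer job, and it was on the level of $k$ because this level was the lowest one. By (b) it is still there. By (a), the next alive job after $k$ is then on this level and fresh.
\end{proof}

\subsection{Comparison with an optimal schedule}

For the rest of the paper we fix a time $T$ and discard all jobs released after~$T$. We look at the balanced schedule after the events at time $T$ and before the next choice. Let $J^*=J^*(T)$. Let $e_j$ be the amount by which $j$ has been processed, and let $\ell_j$ be its current level, or its last level if it has completed. Let $Q_i$ be the set of alive jobs on level~$i$.

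\begin{lemma}\label{lem:volume}
There is a set $M$ of at most $4|J^*|$ jobs such that, for every level $i$,
\[
  \sum_{j\in Q_i\setminus M}(p_j-e_j)\ \le\sum_{j\in M:\ \ell_j\le i+1}e_j .
\]
\end{lemma}

\begin{proof}
For $t\le T$ let $R(t)=\{j: r_j\ge t\}$. The optimal schedule completes $R(t)\setminus J^*$ within $[t,T]$. Suppose that our schedule spends all but at most $z$ time units of $[t,T)$ on jobs of~$R(t)$. Then $\sum_{j\in R(t)\setminus J^*}p_j\le T-t\le z+\sum_{j\in R(t)}e_j$, and so
\begin{equation}\label{eq:excess}
  \sum_{j\in R(t)\setminus J^*}(p_j-e_j)\ \le\ z+\sum_{j\in R(t)\cap J^*}e_j .
\end{equation}

We start with $M=J^*$; adding jobs to $M$ preserves the claimed inequality. Consider a level $i$ with $Q_i\ne\emptyset$. Let $\tau_i\in[0,T]$ be minimal such that turns on levels at most $i$ are executed throughout $[\tau_i,T)$. Every $j\in R(\tau_i)$ has $\ell_j\le i+1$. Just before $\tau_i$, either no job is alive or a job on a level above $i$ is processed.

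Assume first that no alive job is on a level at most $i$ just before~$\tau_i$. Then $Q_i\subseteq R(\tau_i)$, and \eqref{eq:excess} with $t=\tau_i$ and $z=0$ proves the claim.

Otherwise, by Lemma~\ref{lem:structure}(b), there is exactly one such job $a_i$, and (R1) was applied. Let $k_i'<k_i<a_i$ be the three newest alive jobs just before~$\tau_i$. The jobs $k_i'$ and $k_i$ are partial, $k_i$ is being processed, and the levels of the three jobs are strictly decreasing. We have $Q_i\subseteq R(\tau_i)\cup\{a_i\}$ and $\ell_{a_i}\le i+1$. Let $\tau_i'<\tau_i$ be the time at which $k_i'$ was last interrupted. It stays partial and unprocessed from $\tau_i'$ to~$T$.

We claim that $k_i'$ was the newest alive job just before~$\tau_i'$. A newer job on the same level would still be there just before $\tau_i$, but $k_i$ and $a_i$ are on lower levels. A newer job on a lower level would mean that (R1) was applied. Then the alive job preceding $k_i'$ was partial, and it still is just before~$\tau_i$. Lemma~\ref{lem:structure}(c) would then put $a_i$ on the level of $k_i$, a contradiction.

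It follows that $a_i\in R(\tau_i')$, so $Q_i\subseteq R(\tau_i')$, and that jobs of $R(\tau_i')$ are processed throughout $[\tau_i',T)$. If no job of $J^*$ is released in $[\tau_i',\tau_i)$, then $R(\tau_i')\cap J^*\subseteq R(\tau_i)$, and \eqref{eq:excess} with $t=\tau_i'$ and $z=0$ proves the inequality of the lemma. If some $o\in J^*$ is released in $[\tau_i',\tau_i)$, we add $a_i$ to $M$ and \emph{charge} level $i$ to~$o$. The inequality then follows from \eqref{eq:excess} with $t=\tau_i$ and $z=e_{a_i}$.

It remains to show that the levels charged to one job $o$ add at most three jobs. Let $h$ be the lowest of these levels and $i$ another one, so that $\tau_i\le\tau_h$. If $\tau_i=\tau_h$, then $a_i=a_h$. Assume that $\tau_i<\tau_h$ and $i\ge h+2$, and take any $q\in Q_i$. Since $\tau_h'\le r_o<\tau_i$, the job $k_i$ is processed after $\tau_h'$ and is therefore newer than~$k_h'$. So is $q$, which is newer than~$k_i$. Since $\ell_q\ge h+2$, we have $q\notin R(\tau_h)\cup\{a_h\}$. Thus, just before $\tau_h$, the job $q$ is alive, newer than $k_h'$ and different from~$a_h$. Hence $q=k_h$ and $i=\ell_{k_h}$. Consequently, all jobs added for $o$ are already added by the levels $h$, $h+1$ and~$\ell_{k_h}$.
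\end{proof}

We call a job $j\in Q_i$ \emph{big} if $p_j-e_j\ge2^{i-12}/\alpha$. For an integer $D\ge1$, a \emph{$D$-block} is a set of levels of the form $\{bD,\dots,bD+D-1\}$ with an integer $b\ge0$.

\begin{corollary}\label{cor:count}
If the turns are $\alpha$-bounded, then the following holds.
\begin{enumerate}[(a)]
\item There are $\bigO(\alpha^2)|J^*|$ big jobs.
\item At most $28|J^*|$ of the $D$-blocks contain a level $i$ for which some $j\in Q_{i+1}$ has $p_j-e_j\ge4\alpha2^{i-D}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\sigma_i=\sum_{j\in M:\,\ell_j\le i+1}2^{\ell_j-i}$, and note that $\sum_i\sigma_i\le4|M|$. As $e_j\le2\alpha2^{\ell_j}$, Lemma~\ref{lem:volume} bounds the remaining volume of $Q_i\setminus M$ by $2\alpha2^i\sigma_i$. So $Q_i\setminus M$ contains at most $2^{13}\alpha^2\sigma_i$ big jobs, which gives~(a).

In (b), at most $|M|$ blocks are due to a job $j\in M$. Each of the others contains a level $i$ with $2^D\sigma_{i+1}\ge1$. Their number is therefore at most
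\[
  \sum_{j\in M}\ \sum_{\text{blocks }B}\min\Bigl\{1,\ 2^D\sum_{i\in B:\ i\ge\ell_j-2}2^{\ell_j-i-1}\Bigr\}.
\]
For a fixed $j$, the first two non-zero terms are at most $1$ each. For $m\ge1$, the $m$-th block after these two starts at a level of at least $\ell_j-1+mD$ and contributes at most $2\cdot2^{-(m-1)D}$. The whole sum is thus at most $6|M|$, and $7|M|\le28|J^*|$.
\end{proof}

\subsection{Comparison with the plain schedule}

\begin{lemma}\label{lem:plain}
If the turns are $\alpha$-bounded, then the amounts of time that the balanced and the plain schedule spend on level $i$ during $[0,T)$ differ by at most $2\alpha2^i$.
\end{lemma}

\begin{proof}
Let $W_i$ and $\widetilde W_i$ be the time that the balanced and the plain schedule spend on levels $0,\dots,i$ during $[0,T)$, with $W_{-1}=\widetilde W_{-1}=0$. Let $v_j\le2\alpha2^i$ be the total length of the turns of $j$ on these levels. For every $t\in[0,T]$, both $W_i$ and $\widetilde W_i$ are at most $g(t)=T-t+\sum_{j:\,r_j<t}v_j$.

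Define $\tau_i$ as in the proof of Lemma~\ref{lem:volume}, and define $\tilde\tau_i$ in the same way for the plain schedule. Just before $\tilde\tau_i$ the plain schedule has no job on levels $0,\dots,i$. Just before $\tau_i$ the balanced schedule has at most one. Hence
\[
  W_i\le g(\tilde\tau_i)=\widetilde W_i\le g(\tau_i)\le W_i+2\alpha2^i .
\]
So $\widetilde W_i-W_i$ and $\widetilde W_{i-1}-W_{i-1}$ both lie in $[0,2\alpha2^i]$, and we subtract one from the other.
\end{proof}

\section{Multilevel Preferential Time Sharing}\label{sec:algorithm}

By Lemma~\ref{lem:structure}(c) it suffices to count fresh jobs, and by Corollary~\ref{cor:count} we can count big jobs. We now choose the turns so that, up to few exceptions, half of the fresh jobs are big.

\subsection{The algorithm}

Let $A_j$ be the smallest $A\in\{2,4,8,\dots\}$ with $j\le2^{A^2}$. The jobs with $A_j=A$ form \emph{epoch}~$A$. Note that $A_j^2\le4\log(j+1)$.

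Every turn has a \emph{target}. The turn ends when the total processing that the job has received since its release reaches the target or~$p_j$. Consider a level $i$ and an epoch~$A$. All random numbers below are independent.

\paragraph{Short turns.}
A job $j$ of the epoch is a \emph{candidate} on level $i$ if it reaches this level, has had no long turn before, and satisfies $y_j>2^i$. We list the candidates by index and group them into consecutive \emph{pairs}; the last candidate may lack a partner. For each pair we draw $U$ uniformly from $(0,1)$. Its first and second job have the \emph{short targets}
\[
  (1+U)\frac{2^i}{A}\qquad\text{and}\qquad(2-U)\frac{2^i}{A}.
\]
The candidates take \emph{short turns} with these targets, up to and including the first candidate that completes in its short turn.

\paragraph{Long turns.}
Every other job $j$ of the epoch that reaches level $i$ takes a \emph{long turn}. We draw an exponential random variable $X_{ij}$ with mean $1$ and use the target
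\[
  2A2^i-\frac{2^i}{8A}\min\{X_{ij},4A^2\}\ \in\ \Bigl[\tfrac32A2^i,\ 2A2^i\Bigr].
\]

\medskip
\emph{Multilevel Preferential Time Sharing} executes these turns in the balanced schedule. Before a short turn on level $i$, a job has received less than $2^i/A$ units of processing, and before a long turn at most $A2^i$. So all turns have positive length, and a long turn that is survived has length at least $A2^{i-1}$. The target of $j$ on level $i$ depends only on the earlier turns of $j$ and on the turns of older jobs up to level~$i$. By Lemma~\ref{lem:structure}(a) these have ended when the turn starts, so the algorithm is online.

The turn lengths are a function of the instance and the random numbers. They do not depend on when turns are executed. We think of all random numbers as drawn in advance and write $\F_i$ for those of levels $0,\dots,i$, with $\F_{-1}$ empty. For the analysis we put
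\[
  \alpha=\max_j\ \min\{4\eta_j,\ A_j\}\ \ge\ 2 .
\]
We call epoch $A$ \emph{early} if $A\le\alpha$, and \emph{late} otherwise.

\subsection{Late epochs}

In late epochs the predictions are good enough for every outcome of the random numbers.

\begin{lemma}\label{lem:late}
The turns are $\alpha$-bounded. Every fresh job that is on level $0$ or belongs to a late epoch is big.
\end{lemma}

\begin{proof}
In an early epoch, all targets on level $i$ are at most $2A2^i\le2\alpha2^i$. A fresh job on level $0$ is big because $p_j\ge1$.

Let $j$ belong to a late epoch~$A$. The definition of $\alpha$ gives $4\eta_j\le\alpha<A$. On a level $i$ with $2^i<y_j$, a short target of $j$ is at most $2^i$, and it is less than $2y_j/A\le2\eta_jp_j/A<p_j/2$. So no job of this epoch ever completes in a short turn, and $j$ takes short turns as long as $2^i<y_j$. On the first level with $2^i\ge y_j$ we have $p_j\le\eta_j2^i\le\alpha2^i/4$, so $j$ completes in its long turn. This proves $\alpha$-boundedness. If $j$ is fresh on a level $i\ge1$, then $y_j>2^{i-1}$ and $p_j-e_j\ge p_j/2\ge y_j/(2\eta_j)\ge2^i/\alpha$.
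\end{proof}

\subsection{Early epochs}

In this subsection we fix an early epoch $A$ and make no assumption on its predictions. It has at most $N=2^{A^2}\ge16$ jobs. Candidates, pairs and survivors always refer to this epoch. We define two random variables for every level~$i$.

A pair of two candidates is \emph{critical} if it contains a job with $p_j<\frac74\cdot2^i/A$. Let $G_i$ be the number of critical pairs in which both jobs take a short turn and survive it.

For a job $j$, define the number $x_{ij}$ by $p_j=2A2^i-\frac{2^i}{8A}x_{ij}$. The job survives a long turn on level $i$ if and only if $x_{ij}<4A^2$ and $X_{ij}>x_{ij}$. It is then a \emph{long survivor}, and its remaining size is
\begin{equation}\label{eq:remaining}
  \frac{2^i}{8A}\bigl(\min\{X_{ij},4A^2\}-x_{ij}\bigr).
\end{equation}
A long survivor is \emph{unlucky} if $X_{ij}<x_{ij}+2^{-8}$, and \emph{lucky} otherwise. Number the long survivors of level $i$ as $1,2,\dots$ by index. Let $K$ be the number of them whose turn on level $i$ has ended by time $T$ in the \emph{plain} schedule. Let $Z_i$ be the largest $m\in\{0,\dots,K\}$ such that at least $m/2$ of the long survivors $K-m+1,\dots,K$ are unlucky. Finally, put $Y_i=Z_i+G_i/4$. In the plain schedule, higher levels do not influence lower ones, so $Y_i$ is determined by~$\F_i$.

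\begin{lemma}\label{lem:moment}
For every level $i$ we have $\E[2^{Y_i}\mid\F_{i-1}]\le32$.
\end{lemma}

\begin{proof}
Condition on $\F_{i-1}$. This fixes the candidates and the pairs. Every short target is uniform on $(2^i/A,\,2\cdot2^i/A)$. Hence each critical pair, independently and with probability at least $1/4$, contains a job whose short target is at least its size. Neither such a pair nor any later pair counts for~$G_i$. Thus $\Pr[G_i\ge g]\le(3/4)^g$, and
\[
  \E[2^{G_i/4}]\le\sum_{g\ge0}\bigl(\tfrac34\cdot2^{1/4}\bigr)^g<10 .
\]

Condition in addition on all numbers $U$ of level $i$, on all $X_{ij}$ of other epochs, and on the set of long survivors. This fixes $G_i$ and the lengths of all turns on level $i$ except those of the long survivors. For these jobs, the variables $X_{ij}-\max\{x_{ij},0\}$ are independent and exponential with mean~$1$. So they are unlucky independently, each with probability at most~$2^{-8}$. For $s\ge m\ge1$, let $B_{s,m}$ be the event that at least half of the long survivors $s-m+1,\dots,s$ are unlucky. Then $\Pr[B_{s,m}]\le2^m(2^{-8})^{m/2}=8^{-m}$.

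The events $B_{s,m}$ and $K=s$ may be dependent. To separate them, resample the variables of these $m$ survivors from their conditional distribution, and let $K'$ be the resulting value of~$K$. Then $K'$ is independent of $B_{s,m}$ and has the same distribution as~$K$.

We claim that $|K'-K|\le m$. Consider a clock that runs only while the levels below $i$ are empty in the plain schedule. This clock and the arrival times on level $i$ are fixed by~$\F_{i-1}$. With respect to the clock, level $i$ is a first-come-first-served queue. The departure time of a job $j$ is the maximum, over the jobs $j'\le j$ that reach this level, of the arrival time of $j'$ plus the total length of the turns from $j'$ to~$j$. Put $d=A2^{i-1}$. Resampling changes $m$ lengths by at most $d$ each, so it moves every departure by at most~$md$. The departures of long survivors are at least $d$ apart. This proves the claim.

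We conclude that, for $m\ge1$,
\[
  \Pr[Z_i=m]\le\sum_s\Pr[B_{s,m},\,K=s]\le\sum_s\Pr[B_{s,m}]\cdot\Pr\bigl[|K-s|\le m\bigr]\le(2m+1)8^{-m}.
\]
Hence $\E[2^{Z_i}]\le\sum_{m\ge0}(2m+1)4^{-m}<3$ under a conditioning that fixes~$G_i$, and the lemma follows.
\end{proof}

Lemma~\ref{lem:moment} will give few exceptions on each level, but the number of levels is unbounded. We therefore confine the exceptions to few blocks. Let
\[
  D=4A^2+\lceil\log(32\alpha^2)\rceil .
\]

\begin{lemma}\label{lem:good}
With probability at least $1-1/N$, all of the following statements hold.
\begin{enumerate}[(a)]
\item Every job of the epoch that survives a turn on a level $i$ has a remaining size of at least $N^{-4}2^i/(8A)$ after this turn.
\item Every lucky long survivor of a level $i$ has a remaining size of at least $2^{i-11}/A$ after this turn.
\item Every $D$-block $B$ satisfies $\sum_{i\in B}Y_i\le6D$.
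\end{enumerate}
\end{lemma}

\begin{proof}
Fix a job $j$ of the epoch. Call level $i$ \emph{risky} for $j$ if $-1<x_{ij}<4A^2$. This implies $\frac32A2^i<p_j<3A2^i$, so at most one level is risky for~$j$. If $j$ survives a long turn on any other level, then $x_{ij}\le-1$. It is then lucky, and \eqref{eq:remaining} is at least $2^i/(8A)$. On the risky level, the events $X_{ij}>4A^2$ and $x_{ij}<X_{ij}<x_{ij}+N^{-4}$ each have probability at most~$N^{-4}$. If neither occurs, then \eqref{eq:remaining} gives (a) and (b) for the long turns of~$j$.

A short turn of $j$ on level $i$ violates (a) only if its target lies in $(p_j-N^{-4}2^i/A,\ p_j)$. Given $\F_{i-1}$, this has probability at most~$N^{-4}$. It requires $2^i/A<p_j<3\cdot2^i/A$, which holds on at most two levels. Summing over all jobs, (a) or (b) fails with probability at most~$4N^{-3}$.

For (c), note that $Z_i>0$ requires level $i$ to be risky for some job. Similarly, $G_i>0$ requires a job with $2^i/A<p_j<\frac74\cdot2^i/A$. So $Y_i=0$ outside a fixed set of at most $2N$ levels. For each block $B$, repeated application of Lemma~\ref{lem:moment} gives $\E[2^{\sum_{i\in B}Y_i}]\le2^{5D}$. By Markov's inequality, the block violates (c) with probability at most $2^{-D}\le N^{-4}$. The total failure probability is at most $6N^{-3}\le1/N$.
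\end{proof}

\begin{lemma}\label{lem:early}
Let $f_A$ be the number of fresh jobs of epoch $A$ at time $T$, and let $b_A$ be the number of big jobs among them. If the statements of Lemma~\ref{lem:good} hold, then
\[
  f_A\le2b_A+\bigO\Bigl(\frac{\alpha D}{A}\Bigr)|J^*| .
\]
\end{lemma}

\begin{proof}
Fresh jobs on level $0$ are big. For $i\ge0$, let $S_i$ be the set of fresh jobs of the epoch on level $i+1$. These are the survivors of level $i$ that have ended their turn on level $i$ and have not started the next one. By Lemma~\ref{lem:structure}(a), they are consecutive among the survivors of level~$i$. We first show that
\begin{equation}\label{eq:level}
  |S_i|\le2\,|\{j\in S_i: j\text{ is big}\}|+8Y_i+12\alpha/A .
\end{equation}

The survivors of short turns form an initial segment of the list of candidates. Those in $S_i$ therefore consist of complete pairs and at most two further jobs. At most $G_i$ of these pairs are critical. In any other pair, the smaller target is at most $\frac32\cdot2^i/A$, so its job has a remaining size of at least $2^i/(4A)$ and is big. Hence the number of short survivors in $S_i$ is at most twice the number of big ones plus $2G_i+2$.

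Let $\widehat K$ be the analogue of $K$ for the balanced schedule. The long survivors in $S_i$ form an interval $I=\{s+1,\dots,\widehat K\}$. Both schedules execute the turns of level $i$ in the same order, and the turn of a long survivor has length at least~$A2^{i-1}$. Thus Lemma~\ref{lem:plain} gives
\[
  \Delta:=|\widehat K-K|\le4\alpha/A+1\le5\alpha/A .
\]
Let $I'=\{s+1,\dots,K\}$, which may be empty. By the definition of $Z_i$, either $|I'|\le Z_i$ or more than half of $I'$ is lucky. One of $I$ and $I'$ contains the other, and they differ in at most $\Delta$ elements. So $|I|$ is at most twice the number of lucky jobs in $I$ plus $Z_i+2\Delta$. Lucky jobs in $S_i$ are big by Lemma~\ref{lem:good}(b). Adding the two bounds gives~\eqref{eq:level}.

By Lemma~\ref{lem:good}(a), every job in $S_i$ has a remaining size of at least $N^{-4}2^i/(8\alpha)\ge4\alpha2^{i-D}$. By Corollary~\ref{cor:count}(b), the levels $i$ with $S_i\ne\emptyset$ lie in at most $28|J^*|$ blocks. Within one block, the last two terms of \eqref{eq:level} sum to at most $48D+12D\alpha/A\le60D\alpha/A$ by Lemma~\ref{lem:good}(c).
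\end{proof}

\subsection{The competitive ratio}

Summing over all epochs gives our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that Multilevel Preferential Time Sharing satisfies, for every instance and every time $T$,
\[
  \E\,|J(T)|\ \le\ c\cdot\max_j\ \min\bigl\{\eta_j^2,\ \log(j+1)\bigr\}\cdot|J^*(T)| .
\]
In particular, it has a competitive ratio of $\bigO(\min\{\eta^2,\log n\})$ for non-clairvoyant scheduling with predictions, $1|r_j,pmtn|\sum F_j$. This ratio is best possible up to a constant factor.
\end{theorem}

\begin{proof}
If $J^*=\emptyset$, then $M=\emptyset$ in Lemma~\ref{lem:volume}, and so $J(T)=\emptyset$. Assume $|J^*|\ge1$, and let $f$ be the number of fresh jobs at time~$T$. By Lemma~\ref{lem:structure}(c), no four consecutive alive jobs are partial. Hence $|J(T)|\le4f+3$.

By Lemma~\ref{lem:late} and Corollary~\ref{cor:count}(a), there are always $\bigO(\alpha^2)|J^*|$ big jobs in total, and they include all fresh jobs of late epochs. To an early epoch we apply Lemma~\ref{lem:early} if the statements of Lemma~\ref{lem:good} hold. Otherwise we count all of its at most $N$ jobs, which adds at most $1$ to the expectation. There are at most $\log\alpha$ early epochs. Therefore
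\[
  \E[f]\ \le\ \bigO(\alpha^2)|J^*|+\log\alpha+\sum_{\substack{A=2,4,8,\dots\\ A\le\alpha}}\bigO\Bigl(\alpha A+\frac{\alpha\log\alpha}{A}\Bigr)|J^*|\ =\ \bigO(\alpha^2)|J^*| .
\]
Since $\alpha^2\le16\max_j\min\{\eta_j^2,\log(j+1)\}$, the first claim follows. Integrating over $T$ gives the competitive ratio, and Proposition~\ref{prop:lower} shows that it is optimal.
\end{proof}

\section{Conclusion}

We showed that consistency, smoothness and robustness can be achieved together for the total flow time on a single machine, each up to a constant factor. The main step was to apply time sharing on every scale separately and to use the small share as a test of the predictions.

Our error $\eta$ treats overestimates and underestimates alike. For very one-sided errors, the distortion $\mu$ can be as small as~$\eta$, and the non-robust $\bigO(\mu)$ bound of~\cite{GKPW26} is then better than $\bigO(\eta^2)$. We do not know whether $\bigO(\min\{\mu,\log n\})$ is possible. It is also open whether our guarantees can be obtained from a predicted order of the jobs alone, as in~\cite{LM22}, and how they extend to weighted jobs.

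\begin{thebibliography}{99}

\bibitem{ALT21}
Y.~Azar, S.~Leonardi, and N.~Touitou.
Flow time scheduling with uncertain processing time.
In \emph{STOC}, 2021.

\bibitem{ALT22}
Y.~Azar, S.~Leonardi, and N.~Touitou.
Distortion-oblivious algorithms for minimizing flow time.
In \emph{SODA}, 2022.

\bibitem{APT22}
Y.~Azar, E.~Peretz, and N.~Touitou.
Distortion-oblivious algorithms for scheduling on multiple machines.
In \emph{ISAAC}, 2022.

\bibitem{BL04}
L.~Becchetti and S.~Leonardi.
Nonclairvoyant scheduling to minimize the total flow time on single and parallel machines.
\emph{J. ACM}, 51(4):517--539, 2004.

\bibitem{BLMP04}
L.~Becchetti, S.~Leonardi, A.~Marchetti-Spaccamela, and K.~Pruhs.
Semi-clairvoyant scheduling.
\emph{Theor. Comput. Sci.}, 324:325--335, 2004.

\bibitem{BP26}
Z.~Benomar and V.~Perchet.
Pareto-optimal non-clairvoyant scheduling with predictions.
arXiv:2610.32503, 2026.

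\bibitem{GKLSY25}
A.~Gupta, H.~Kaplan, A.~Lindermayr, J.~Schl\"oter, and S.~Yingchareonthawornchai.
A little clairvoyance is all you need.
arXiv:2508.17759, 2025.

\bibitem{GKLSY26}
A.~Gupta, H.~Kaplan, A.~Lindermayr, J.~Schl\"oter, and S.~Yingchareonthawornchai.
Better late than never: Online flow time scheduling with online estimates.
arXiv:2609.07402, 2026.

\bibitem{GKPW26}
A.~Gupta, A.~Kumar, D.~Panigrahi, and Z.~Wang.
An optimal online algorithm for robust flow time scheduling.
In \emph{SODA}, 2026.

\bibitem{KP00}
B.~Kalyanasundaram and K.~Pruhs.
Speed is as powerful as clairvoyance.
\emph{J. ACM}, 47(4):617--643, 2000.

\bibitem{KP03}
B.~Kalyanasundaram and K.~Pruhs.
Minimizing flow time nonclairvoyantly.
\emph{J. ACM}, 50(4):551--567, 2003.

\bibitem{KPS18}
R.~Kumar, M.~Purohit, and Z.~Svitkina.
Improving online algorithms via ML predictions.
In \emph{NeurIPS}, 2018.

\bibitem{LCL26}
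S.~Li, N.~Christianson, and T.~Li.
Near-optimal consistency-robustness bounds for non-clairvoyant scheduling.
arXiv:2610.29037, 2026.

\bibitem{LM22}
A.~Lindermayr and N.~Megow.
Permutation predictions for non-clairvoyant scheduling.
In \emph{SPAA}, 2022. arXiv:2202.10199.

\bibitem{LSSS26}
A.~Lindermayr, G.~Sch\"afer, J.~Schl\"oter, and L.~Stougie.
Online flow time minimization with gradually revealed jobs.
arXiv:2602.12716, 2026.

\bibitem{MPT94}
R.~Motwani, S.~Phillips, and E.~Torng.
Non-clairvoyant scheduling.
\emph{Theor. Comput. Sci.}, 130(1):17--47, 1994.

\bibitem{Sch68}
L.~Schrage.
A proof of the optimality of the shortest remaining processing time discipline.
\emph{Oper. Res.}, 16(3):687--690, 1968.

\bibitem{Z22}
T.~Zhao et al.
Brief announcement: Towards a more robust algorithm for flow time scheduling with predictions.
In \emph{SPAA}, 2022. doi:10.1145/3490148.3538557.

\end{thebibliography}

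\end{document}
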